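\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\moeb}{\mbox{\rm M\"ob}}

\begin{document}

\begin{center}
{\bf\Large Centered runs and the vanishing}

\vspace{6pt}

{\bf\Large of mixed infinitesimal cumulants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
F\'evrier and Nica [J. Funct. Anal. 258 (2010), 2983--3023] proved that
infinitesimal freeness is equivalent to the vanishing of mixed non-crossing
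cumulants and mixed infinitesimal cumulants. We give a short proof whose only
outside ingredient is the scalar moment-cumulant formula. We cut a mixed word
into maximal runs of letters from one subalgebra, and center each run as a
whole. By inclusion-exclusion, the resulting moment is the cumulant of the word
plus terms which contain shorter mixed cumulants. Both implications follow from
this identity. The proof needs neither the formula for cumulants with products
as arguments, nor the vanishing of cumulants with a scalar entry, nor any
version of Speicher's theorem on mixed cumulants.
\end{abstract}

\section{Introduction}

\subsection{The setting of the paper}

We work in an {\em infinitesimal noncommutative probability space}
$(\cA,\varphi,\varphi')$. Here $\cA$ is a unital complex algebra, and the linear
functionals $\varphi,\varphi':\cA\to\bC$ take the values $1$ and $0$,
respectively, at the unit. No positivity or traciality is assumed, and scalars
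are identified with multiples of the unit. The notion of independence for such
spaces originates in the free probability of type B of Biane, Goodman and Nica
\cite{BGN}. It was introduced by Belinschi and Shlyakhtenko \cite{BS}, and we
use it in the form given by F\'evrier and Nica \cite{FN}.

Let $\cA_1,\ldots,\cA_k$ be unital subalgebras of $\cA$. Consider a tuple
$(a_1,\ldots,a_n)$, given together with indices $i_1,\ldots,i_n$ such that
$a_p\in\cA_{i_p}$ for all $p$. We call it {\em alternating} if neighbouring
indices are always different, and {\em mixed} if at least two different indices
occur. An element $c$ is {\em centered} if $\varphi(c)=0$.

\begin{definition}\label{def:free}
$1^o$ The subalgebras $\cA_1,\ldots,\cA_k$ are {\em free} if
$\varphi(c_1\cdots c_r)=0$ for each alternating tuple $(c_1,\ldots,c_r)$ of
centered elements.

$2^o$ They are {\em infinitesimally free} if they are free and each such tuple,
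with indices $j_1,\ldots,j_r$, also satisfies
\begin{equation}\label{eq:def}
\varphi'(c_1\cdots c_r)=
\begin{cases}
\displaystyle \varphi'(c_m)\prod_{p=1}^{m-1}\varphi(c_p\,c_{r+1-p})
 & \begin{array}{l}\mbox{if $r=2m-1$ and}\\
   \mbox{$j_p=j_{r+1-p}$ for all $p$,}\end{array}\\[14pt]
0 & \begin{array}{l}\mbox{otherwise.}\end{array}
\end{cases}
\end{equation}
\end{definition}

\subsection{Cumulants, and the theorem of F\'evrier and Nica}

For $a_1,\ldots,a_n\in\cA$ and $V\subseteq\{1,\ldots,n\}$, let $a_V$ be the
product of the $a_p$ with $p\in V$, taken in increasing order of $p$; we put
$a_\emptyset=1$. Let $NC(n)$ be the lattice of non-crossing partitions of
$\{1,\ldots,n\}$, with M\"obius function $\moeb$ and with one-block partition
$1_n$. The {\em non-crossing cumulants} and the {\em infinitesimal non-crossing
cumulants} are
\begin{align}
\kappa_n(a_1,\ldots,a_n)&=\sum_{\pi\in NC(n)}\moeb(\pi,1_n)
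   \prod_{V\in\pi}\varphi(a_V),\label{eq:kappa}\\
\kappa_n'(a_1,\ldots,a_n)&=\sum_{\pi\in NC(n)}\moeb(\pi,1_n)
   \sum_{V\in\pi}\varphi'(a_V)\prod_{W\in\pi,\ W\neq V}\varphi(a_W).
   \label{eq:kappaprime}
\end{align}
Our goal is a simpler proof of the following result, which is Theorem 1.2 of
\cite{FN}.

\begin{theorem}\label{thm:main}
For unital subalgebras $\cA_1,\ldots,\cA_k$ of an infinitesimal noncommutative
probability space $(\cA,\varphi,\varphi')$, conditions {\rm (1)} and {\rm (2)}
below are equivalent.

\noindent
{\rm (1)} The subalgebras are infinitesimally free.

\noindent
{\rm (2)} Both $\kappa_n$ and $\kappa_n'$ vanish on all mixed $n$-tuples, for
all $n\geq 2$.
\end{theorem}

The difficulty in $(1)\Rightarrow(2)$ is that the hypothesis concerns centered
alternating tuples, while the conclusion concerns all mixed ones. The same
difficulty occurs in Speicher's theorem for ordinary freeness \cite{S94}. The
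standard proof of that theorem (\cite{NS}, Lecture 11) modifies the entries of
the cumulant, by means of two preliminary results.

(a) A cumulant of length at least 2 with a scalar entry is zero. This allows one
to center the entries.

(b) A cumulant with products as arguments has an expansion governed by the join
operation of $NC(n)$ \cite{KS}. This allows one to merge neighbouring entries
from the same subalgebra.

The proof in \cite{FN} transfers (a) and (b) to cumulants with values in
$\bC[\varepsilon]/(\varepsilon^2)$, and then classifies the partitions which
survive in a centered alternating moment. F\'evrier's treatment of higher orders
\cite{F} also takes over (a) and (b), and C\'ebron and Mingo \cite{CM} develop
an analogue of (b) in order to treat a real variant of the theorem. The shortest
derivation of Theorem \ref{thm:main} known to us is that of Tseng \cite{T}. He
identifies infinitesimal freeness with freeness over an algebra of triangular
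$2\times2$ matrices, and then applies the operator-valued version of Speicher's
theorem \cite{S98}. The difficulty described above is thereby passed on to that
theorem.

\subsection{Centering the runs of a mixed tuple}

We leave the entries of the cumulant as they are, and look for a centered
alternating moment in which this cumulant is the leading term. For example, if
$a_1,a_2,a_3\in\cA_1$ and $b\in\cA_2$, then with no independence assumption one
has
\begin{align*}
&\varphi\bigl((a_1a_2-\varphi(a_1a_2))\,(b-\varphi(b))\,(a_3-\varphi(a_3))\bigr)
 =\kappa_4(a_1,a_2,b,a_3)\\
&\quad+\kappa_1(a_1)\kappa_3(a_2,b,a_3)+\kappa_1(a_2)\kappa_3(a_1,b,a_3)
 +\kappa_2(a_1,a_3)\kappa_2(a_2,b).
\end{align*}
Each term on the second line has a mixed cumulant of length less than 4 as a
factor. Proposition \ref{prop:key} gives such an identity for every mixed tuple.
Thus mixed cumulants and centered alternating moments are related by a
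triangular system. We obtain Theorem \ref{thm:main} by reading this system for
the functional $\varphi+t\varphi'$, modulo $t^2$. The preliminary results (a)
and (b), the classification of partitions and the change of scalars all become
unnecessary.

The ingredients have precedents. Inclusion-exclusion over isolated intervals,
applied to pairings, is a familiar way of checking the freeness of semicircular
systems (\cite{MS}, Chapter 1; \cite{S20}, Chapter 12). Charlesworth \cite{C}
uses isolated runs for general partitions, to show that bi-free families satisfy
a centered moment condition. Related sums occur in Anshelevich's formulas for
products of free Appell polynomials \cite{A}. The arguments in \cite{MS,S20,C}
go from known cumulants to vanishing moments. What we add is the observation
that the identity, written for an arbitrary functional, is triangular and so
yields the harder implication as well. We have not found this use of it in the
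literature. The functional $\varphi+t\varphi'$ comes from \cite{BS}, and its
cumulants are also used in \cite{FN,F}.

\subsection{Outline of the remaining sections}

Section 2 establishes the triangular identity for a single functional. In
Section 3 we deduce Theorem \ref{thm:main}. Section 4 records that the same
argument covers generating sets and higher orders.

\section{Centered products and non-crossing partitions}

\begin{notation}\label{not:psi}
{\em In this section $\psi:\cA\to\bC$ is any linear functional with
$\psi(1)=1$.} Its cumulants $\kappa_n^\psi$ are given by \eqref{eq:kappa} with
$\psi$ in place of $\varphi$. For $b_1,\ldots,b_r\in\cA$ we put
\[
M^\psi(b_1,\ldots,b_r)
 :=\psi\bigl((b_1-\psi(b_1))\cdots(b_r-\psi(b_r))\bigr).
\]

Fix $a_1,\ldots,a_n\in\cA$. For $X\subseteq\{1,\ldots,n\}$, let $NC(X)$ be the
set of non-crossing partitions of $X$. These are the partitions in which one
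cannot find $p<u<q<v$ with $p,q$ in one block and $u,v$ in another. For
$\pi\in NC(X)$ we write
\[
\kappa^\psi_\pi:=\prod_{\{v_1<\cdots<v_s\}\in\pi}
  \kappa^\psi_s(a_{v_1},\ldots,a_{v_s}).
\]
The one result that we quote is the moment-cumulant formula, which is the
M\"obius inverse of the definition \eqref{eq:kappa} (\cite{NS}, Proposition
11.4):
\begin{equation}\label{eq:mc}
\psi(a_X)=\sum_{\pi\in NC(X)}\kappa^\psi_\pi .
\end{equation}
For $X=\emptyset$ both sides are equal to $1$.

Finally, let $I_1,\ldots,I_r$ be non-empty intervals, listed from left to right,
which partition $\{1,\ldots,n\}$. We say that $\pi\in NC(n)$ {\em isolates}
$I_m$ if $I_m$ is a union of blocks of $\pi$.
\end{notation}

\begin{lemma}\label{lem:ie}
Let $P$ be the set of partitions in $NC(n)$ which isolate none of
$I_1,\ldots,I_r$. Then
\[
M^\psi(a_{I_1},\ldots,a_{I_r})=\sum_{\pi\in P}\kappa^\psi_\pi .
\]
\end{lemma}

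\begin{proof}
Let $S\subseteq\{1,\ldots,r\}$, and put $X=\bigcup_{m\notin S}I_m$. A block
contained in an interval cannot cross a block disjoint from that interval. So a
partition in $NC(n)$ which isolates all the $I_m$ with $m\in S$ amounts to an
arbitrary choice of one partition in $NC(X)$ and one in $NC(I_m)$ for each
$m\in S$. By \eqref{eq:mc},
\[
\psi(a_X)\prod_{m\in S}\psi(a_{I_m})
 =\sum_{\substack{\pi\in NC(n)\\ \pi\text{ isolates }I_m\text{ for all }m\in S}}
  \kappa^\psi_\pi .
\]
Multiply by $(-1)^{|S|}$ and sum over $S$. On the left we get the expansion of
$M^\psi(a_{I_1},\ldots,a_{I_r})$. On the right, a partition which isolates
exactly $\ell$ of the intervals receives the coefficient $(1-1)^\ell$, which is
$1$ for $\ell=0$ and $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:link}
Every $\pi\in P$ has a block which meets two neighbouring intervals $I_m$ and
$I_{m+1}$.
\end{lemma}

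\begin{proof}
Call two points a {\em link} if they lie in the same block of $\pi$ and in
different intervals. Since $\pi\in P$, each interval contains a point of some
link. Choose a link $p<q$ with $q-p$ minimal.

Suppose that one of the intervals lies strictly between $p$ and $q$, and take a
link $\{u,v\}$ with $u$ in that interval. If $u$ is in the block of $p$ and $q$,
then $\{p,u\}$ is a shorter link. If it is not, then the non-crossing condition
forces $p<v<q$, and $\{u,v\}$ is a shorter link. Both cases contradict
minimality, so $p$ and $q$ lie in neighbouring intervals.
\end{proof}

The {\em runs} of a tuple with indices $i_1,\ldots,i_n$ are the maximal
intervals on which $p\mapsto i_p$ is constant. A {\em mixed cumulant of length
$s$} is the value of the $s$th cumulant functional on a mixed $s$-tuple.

\begin{proposition}\label{prop:key}
Let $(a_1,\ldots,a_n)$ be a mixed tuple with runs $I_1,\ldots,I_r$. Then
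\begin{equation}\label{eq:key}
M^\psi(a_{I_1},\ldots,a_{I_r})
 =\kappa_n^\psi(a_1,\ldots,a_n)+\sum_{\pi\in P,\ \pi\neq1_n}\kappa^\psi_\pi ,
\end{equation}
and each $\pi$ in the last sum has a block which contributes to
$\kappa_\pi^\psi$ a mixed cumulant of length less than $n$.
\end{proposition}

\begin{proof}
As $r\geq2$, we have $1_n\in P$, so \eqref{eq:key} is Lemma \ref{lem:ie}.
Neighbouring runs carry different indices, so the block provided by Lemma
\ref{lem:link} contributes a mixed cumulant. This block has fewer than $n$
elements when $\pi\neq1_n$.
\end{proof}

\section{The functionals $\varphi+t\varphi'$ and the proof of Theorem
\ref{thm:main}}

\begin{notation}
For $t\in\bC$ let $\varphi_t:=\varphi+t\varphi'$. Since $\varphi_t(1)=1$,
Section 2 applies to $\psi=\varphi_t$, and we denote the corresponding
functionals by $\kappa_n^{(t)}$ and $M^{(t)}$. For fixed arguments their values
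are polynomials in $t$. We write $\equiv$ for congruence of polynomials modulo
$t^2$. Expanding the products in \eqref{eq:kappa} and comparing with
\eqref{eq:kappaprime} gives
\[
\kappa_n^{(t)}(a_1,\ldots,a_n)\equiv
\kappa_n(a_1,\ldots,a_n)+t\,\kappa_n'(a_1,\ldots,a_n).
\]
Hence condition (2) of Theorem \ref{thm:main} says that
\begin{equation}\tag{K}
\kappa_n^{(t)}(a_1,\ldots,a_n)\equiv0\quad\mbox{for all mixed tuples.}
\end{equation}
We compare it with the condition
\begin{equation}\tag{M}
M^{(t)}(b_1,\ldots,b_r)\equiv0\quad
\mbox{for all alternating tuples with $r\geq2$.}
\end{equation}
\end{notation}

Condition (M) is the original definition of Belinschi and Shlyakhtenko
\cite{BS}. Its agreement with Definition \ref{def:free} is known (\cite{FN},
Remark 2.8, based on \cite{NS}, Lemma 5.18). We include the verification so that
the proof is complete.

\begin{lemma}\label{lem:def}
The subalgebras $\cA_1,\ldots,\cA_k$ are infinitesimally free if and only if
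{\rm (M)} holds.
\end{lemma}

\begin{proof}
Definition \ref{def:free} imposes nothing when $r=1$. Adding a scalar to an
argument does not change $M^{(t)}$, so (M) need only be tested on alternating
tuples $(c_1,\ldots,c_r)$ of centered elements. Let $j_1,\ldots,j_r$ be the
indices of such a tuple, and for $0\leq p<q\leq r+1$ put
\[
F(p,q):=\varphi\bigl((c_1\cdots c_p)(c_q\cdots c_r)\bigr).
\]
Since $c_m-\varphi_t(c_m)=c_m-t\varphi'(c_m)$, we have
\begin{equation}\label{eq:expand}
M^{(t)}(c_1,\ldots,c_r)\equiv\varphi(c_1\cdots c_r)
+t\Bigl[\varphi'(c_1\cdots c_r)-\sum_{m=1}^r\varphi'(c_m)F(m-1,m+1)\Bigr].
\end{equation}
The constant terms vanish exactly when the subalgebras are free. So we may
assume freeness, and it remains to identify the sum in \eqref{eq:expand} with
the right-hand side of \eqref{eq:def}.

If both strings $c_1\cdots c_p$ and $c_q\cdots c_r$ are empty, then $F(p,q)=1$.
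If just one is empty, or if both are non-empty and $j_p\neq j_q$, then
$F(p,q)=0$ by freeness. In the remaining case $j_p=j_q$, write
$c_pc_q=\varphi(c_pc_q)+c$ with $c\in\cA_{j_p}$ centered. The term containing
$c$ vanishes by freeness, which leaves
\[
F(p,q)=\varphi(c_pc_q)\,F(p-1,q+1).
\]
By iteration, $F(m-1,m+1)$ is zero unless $r=2m-1$ and $j_p=j_{r+1-p}$ for all
$p$, in which case it equals $\prod_{p<m}\varphi(c_pc_{r+1-p})$. This gives the
right-hand side of \eqref{eq:def}.
\end{proof}

Theorem \ref{thm:main} is now reduced to the following statement.

\begin{proposition}\label{prop:MK}
Conditions {\rm (M)} and {\rm (K)} are equivalent.
\end{proposition}

\begin{proof}
We use \eqref{eq:key} for $\psi=\varphi_t$, as an identity of polynomials in
$t$.

{\em ``{\rm (M)} $\Rightarrow$ {\rm (K)}''.} If (K) fails, let
$(a_1,\ldots,a_n)$ be a shortest mixed tuple for which it fails, and let
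$I_1,\ldots,I_r$ be its runs. The tuple $(a_{I_1},\ldots,a_{I_r})$ is
alternating and $r\geq2$, so the left-hand side of \eqref{eq:key} is $\equiv0$
by (M). Each term of the sum in \eqref{eq:key} has a shorter mixed cumulant as a
factor, so it is $\equiv0$ too. Thus $\kappa_n^{(t)}(a_1,\ldots,a_n)\equiv0$, a
contradiction.

{\em ``{\rm (K)} $\Rightarrow$ {\rm (M)}''.} An alternating tuple
$(b_1,\ldots,b_r)$ with $r\geq2$ is mixed, and its runs are singletons. So
\eqref{eq:key} expresses $M^{(t)}(b_1,\ldots,b_r)$ as a sum of terms which all
have a mixed cumulant as a factor. By (K), this sum is $\equiv0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Generating sets and higher orders}

The version of Theorem \ref{thm:main} for generators is obtained in Section 4 of
\cite{FN} by a further application of (a) and (b). It too follows directly from
\eqref{eq:key}.

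\begin{corollary}
Suppose that each $\cA_i$ is generated, as a unital algebra, by a set $\cX_i$.
Then $\cA_1,\ldots,\cA_k$ are infinitesimally free if and only if $\kappa_n$ and
$\kappa_n'$ vanish on all mixed tuples $(x_1,\ldots,x_n)$ with
$x_p\in\cX_{i_p}$, $1\leq p\leq n$.
\end{corollary}

\begin{proof}
Necessity is contained in Theorem \ref{thm:main}. For sufficiency we check (M).
The functional $M^{(t)}$ is multilinear, and it is zero when an argument is a
scalar. So we may assume that each $b_m$ is a non-empty product of elements of
$\cX_{j_m}$, where $j_1,\ldots,j_r$ are the indices of the alternating tuple.
Listing all the factors in order gives a mixed tuple of generators, whose runs
have the products $b_1,\ldots,b_r$. Every term on the right-hand side of
\eqref{eq:key} then contains a mixed cumulant of generators, hence is $\equiv0$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:MK} uses nothing about the multiples of $t^2$
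except that they form an ideal of $\bC[t]$. It therefore applies word for word
modulo $t^{d+1}$ to
\[
\varphi_t=\sum_{\ell=0}^d\frac{t^\ell}{\ell!}\,\varphi^{(\ell)},
\]
where the $\varphi^{(\ell)}$ are linear functionals with $\varphi^{(0)}(1)=1$
and $\varphi^{(\ell)}(1)=0$ for $\ell\geq1$. For $d=0$ this proves Speicher's
theorem \cite{S94}. For general $d$ it gives the description by moments of the
infinitesimal freeness of order $d$ studied by F\'evrier \cite{F}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} M. Anshelevich. Appell polynomials and their relatives,
Int. Math. Res. Not. 2004, no. 65, 3469--3531. arXiv:math/0311043.

\bibitem{BS} S.T. Belinschi, D. Shlyakhtenko. Free probability of type B:
analytic interpretation and applications, Amer. J. Math. 134 (2012), 193--234.
arXiv:0903.2721.

\bibitem{BGN} P. Biane, F. Goodman, A. Nica. Non-crossing cumulants of type B,
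Trans. Amer. Math. Soc. 355 (2003), 2263--2303.

\bibitem{CM} G. C\'ebron, J.A. Mingo. Infinitesimal freeness for orthogonally
invariant random matrices. arXiv:2506.05139.

\bibitem{C} I. Charlesworth. An alternating moment condition for bi-freeness.
arXiv:1611.01262.

\bibitem{F} M. F\'evrier. Higher order infinitesimal freeness.
arXiv:1009.2389.

\bibitem{FN} M. F\'evrier, A. Nica. Infinitesimal non-crossing cumulants and
free probability of type B, J. Funct. Anal. 258 (2010), 2983--3023.
arXiv:0906.2017.

\bibitem{KS} B. Krawczyk, R. Speicher. Combinatorics of free cumulants,
J. Combin. Theory Ser. A 90 (2000), 267--292.

\bibitem{MS} J.A. Mingo, R. Speicher. {\em Free probability and random
matrices}, Fields Institute Monographs 35, Springer, 2017.

\bibitem{NS} A. Nica, R. Speicher. {\em Lectures on the combinatorics of free
probability}, London Math. Soc. Lecture Note Series 335, Cambridge University
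Press, 2006.

\bibitem{S94} R. Speicher. Multiplicative functions on the lattice of
non-crossing partitions and free convolution, Math. Ann. 298 (1994), 611--628.

\bibitem{S98} R. Speicher. Combinatorial theory of the free product with
amalgamation and operator-valued free probability theory, Mem. Amer. Math. Soc.
132 (1998), no. 627.

\bibitem{S20} R. Speicher. Lecture notes on ``Random matrices''.
arXiv:2009.05157.

\bibitem{T} P.-L. Tseng. A unified approach to infinitesimal freeness with
amalgamation. arXiv:1904.11646.

\end{thebibliography}

\end{document}
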